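\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}
\title{Two exponents never force periodicity in the word equation $x_0^i = x_1^i \dotsm x_n^i$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Saarela proved that words satisfying $x_0^i = x_1^i \dotsm x_n^i$ for three positive exponents $i$ must commute.
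  Holub found noncommuting words satisfying the equation for the pairs of exponents $\{1, l\}$ and $\{2, 3\}$. We settle
  the case of two exponents in general: for all positive integers $k < l$, there are noncommuting binary words
  satisfying the equation for both $i = k$ and $i = l$. Consequently, a set of positive exponents forces periodicity for
  all $n$ if and only if it has at least three elements. The proof is constructive.

  We apply the result to equations $s_0 u_1^i s_1 \dotsm u_m^i s_m = t_0 v_1^i t_1 \dotsm v_n^i t_n$ with loops on both
  sides. Three exponents are known to be enough for testing such an equation in several special cases. We show that no
  three exponents, consecutive or not, are enough in general.

  \vspace{1em}
  \noindent
  {\footnotesize\emph{Keywords}: word equation, nonperiodic solution, product of powers, equation with loops, test set}
\end{abstract}

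\section{Introduction}
A theorem of A. Saarela \cite{Saa17,Saa19} states that if words $x_0$, $\ldots$, $x_n$ satisfy
\begin{equation}\label{eq:main}
  x_0^i = x_1^i \dotsm x_n^i
\end{equation}
for three positive integers $i$, then they are powers of a common word. We call a tuple of words with this last property
\emph{periodic}. The theorem answered a prize question of \v{S}. Holub about the exponents $1$, $2$, $3$. Before that,
I. Hakala and J. Kortelainen \cite{HK97} had handled these exponents for $n \leq 5$, and Holub \cite{Hol01} had handled
the exponents $2$, $3$, $4$ for all $n$.

One exponent $k$ does not force periodicity. Indeed, we may take $x_0 = a^k b^k$ and let $x_1$, $\ldots$, $x_{2k}$ be
the letters $a$ and $b$ in alternation. What remains is the case of two exponents $k < l$. Holub gave nonperiodic
solutions for the pairs $\{1, l\}$ in \cite{Hol01}. For example, the words $x_0 = ababa$, $x_1 = ab$, $x_2 = a$,
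$x_3 = ba$ satisfy \eqref{eq:main} for $i = 1, 2$. J. Peltom\"aki and M. A. Whiteland \cite{PW17} showed that the pair
$\{1, 2\}$ has a large family of solutions coming from Sturmian words. These cases are special, because for $i = 1$ the
equation merely defines $x_0$. The work closest to ours is the paper \cite{Hol99}, in which Holub found seven
noncommuting words such that
\begin{equation*}
  (x_1^2 \dotsm x_7^2)^3 = (x_1^3 \dotsm x_7^3)^2.
\end{equation*}
This takes care of the pair $\{2, 3\}$. To our knowledge, the general case has remained open, already for the pair
$\{3, 4\}$. Since high powers overlap in few ways, one could expect two large exponents to force periodicity. Our main
result is that they never do.

\begin{theorem}\label{thm:main}
  Let $k$ and $l$ be integers such that $1 \leq k < l$. Then there exist $n$ and words $x_0$, $\ldots$, $x_n$ in
  $\{a, b\}^+$ that are not powers of a common word and satisfy
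  \begin{equation*}
    x_0^k = x_1^k \dotsm x_n^k \qquad \text{and} \qquad x_0^l = x_1^l \dotsm x_n^l.
  \end{equation*}
\end{theorem}

In particular, the equation $(x_1^k \dotsm x_n^k)^l = (x_1^l \dotsm x_n^l)^k$ has a nonperiodic solution for all $k$ and
$l$ when $n$ is large enough. Together with Saarela's theorem, we get a complete description of the possible sets of
exponents.

\begin{corollary}\label{cor:sets}
  Let $E$ be a set of positive integers. There exists a nonperiodic tuple $(x_0, \ldots, x_n)$ for which $E$ is exactly
  the set of positive exponents satisfying \eqref{eq:main} if and only if $\abs{E} \leq 2$.
\end{corollary}

The equation \eqref{eq:main} is the simplest instance of an \emph{equation with loops}
\begin{equation}\label{eq:loops}
  s_0 u_1^i s_1 \dotsm u_m^i s_m = t_0 v_1^i t_1 \dotsm v_n^i t_n.
\end{equation}
Such equations appear when two morphisms are compared on a language obtained by pumping. The basic problem, studied in
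\cite{Kor98,HK07,Saa19}, is to find out how many exponents must be checked in order to know that \eqref{eq:loops} holds
for all $i \geq 0$. Holub and Kortelainen \cite{HK07} proved that three consecutive positive exponents are enough if the
primitive roots of the words $u_j$ are of equal length and the same is true for the words $v_j$. They also proved that
three consecutive exponents, all at least $2$, are enough if $n = 1$. Saarela \cite{Saa19} improved the latter result to
any three positive exponents. It is natural to ask whether three exponents, or at least three consecutive large
exponents, are enough without any restriction. We show that the answer is negative for every choice of the exponents.

\begin{theorem}\label{thm:loops}
  Let $k_1$, $k_2$, $k_3$ be distinct positive integers. There exists an equation \eqref{eq:loops} between binary words
  that holds if and only if $i \in \{0, k_1, k_2, k_3\}$.
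\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. We view a solution as a way to rewrite $x_0^k$ into $x_0^l$ in one
parallel step, in which every factor $x_j^k$ is replaced by $x_j^l$. The difficulty is that this step stretches a word
only by the factor $l/k$, which can be very close to $1$. We first allow many steps and also allow a marker letter to be
copied and inserted. Then there is enough room to take a periodic word apart and to rebuild it. Next we show that the
number of steps can be halved, by planting the word seen halfway through the process into the period of a new, longer
word. When a single step is left, we remove the markers by conjugation.

Section~\ref{sec:preliminaries} introduces the rewriting relation. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:construction}, and the number of words used is estimated in Section~\ref{sec:size}. We prove
Theorem~\ref{thm:loops} in Section~\ref{sec:loops} and close with two questions in Section~\ref{sec:remarks}.

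\section{Preliminaries}\label{sec:preliminaries}
We refer to \cite{Lot83} for basic facts about words. The empty word is denoted by $\varepsilon$, the length of a word
$w$ by $\abs{w}$, and the number of occurrences of a letter $b$ in $w$ by $\abs{w}_b$. Two words commute if and only if
they are powers of a common word. We regard a free monoid as a submonoid of the free group on the same letters, so
negative exponents may appear in computations. The following result is used for Corollary~\ref{cor:sets} and
Theorem~\ref{thm:loops}, but not for Theorem~\ref{thm:main}.

\begin{theorem}[Saarela \cite{Saa17,Saa19}]\label{thm:saarela}
  If words $x_0$, $\ldots$, $x_n$ satisfy \eqref{eq:main} for three distinct positive integers $i$, then they are powers
  of a common word.
\end{theorem}

From now on, the integers $k$ and $l$ with $1 \leq k < l$ are fixed. Most of the construction takes place over the
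auxiliary alphabet $\{b, c\}$, in which $c$ is the marker.

\begin{definition}
  An \emph{elementary pair} is one of the following pairs of words:
  \begin{itemize}
    \item a \emph{loop} $(x^k, x^l)$, where $x \in \{b, c\}^+$;
    \item the \emph{copy} $(c, c)$;
    \item the \emph{insertion} $(\varepsilon, c)$.
  \end{itemize}
  We write $u \to v$ if $u = u_1 \dotsm u_r$ and $v = v_1 \dotsm v_r$ for some $r \geq 0$ and some elementary pairs
  $(u_j, v_j)$. We call this a \emph{step}. We write $u \to^t v$ if $v$ is obtained from $u$ by $t$ successive steps. If
  the steps and their factorizations can be chosen so that the insertion is used at least once, then we say that the
  relation $u \to^t v$ is \emph{strict}, and we write $u \Rightarrow^t v$.
\end{definition}

Strictness is what will make our solutions nonperiodic. The next lemma collects the rules that we need.

\begin{lemma}\label{lem:rules}
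  Let $t \geq 1$, $K = k^t$, and $L = l^t$.
  \begin{enumerate}[(i)]
    \item If $u \to^t v$ and $u' \to^t v'$, then $uu' \to^t vv'$. This relation is strict if one of the first two is.
    \item We have $x^K \to^t x^L$ for all $x \in \{b, c\}^*$. Moreover, $c \to^t c$ and $\varepsilon \Rightarrow^t c$.
    \item If $u \to^t v$, then $\abs{v}_b = (L/K) \abs{u}_b$.
    \item If the length of every maximal block of letters $b$ in $v$ is divisible by $L$, then
          $b^{(K/L) \abs{v}_b} \to^t v$. This relation is strict if $c$ occurs in $v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), concatenate the factorizations in each step. For (ii), notice that
  $x^{k^{t-j} l^j} \to x^{k^{t-j-1} l^{j+1}}$ when $0 \leq j < t$. The letter $c$ can be copied $t$ times, or it can be
  inserted in the last step. Every elementary pair $(u, v)$ satisfies $\abs{v}_b = (l/k) \abs{u}_b$, which gives (iii).
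  In (iv), the word $v$ is a product of factors $b^L$ and $c$. By (ii), we have $b^K \to^t b^L$ and
  $\varepsilon \Rightarrow^t c$, so the claim follows from (i).
\end{proof}

By Lemma~\ref{lem:rules}, every word $w$ satisfies $w^{k^t} \to^t w^{l^t}$. We are interested in words for which this
can be done strictly.

\begin{definition}
  A word $w \in \{b, c\}^+$ is a \emph{$t$-cycle} if $\abs{w}_b > 0$ and $w^{k^t} \Rightarrow^t w^{l^t}$.
\end{definition}

\begin{example}\label{ex:one}
  Let $k = 1$ and $l = 2$. The word $cbb$ is a $1$-cycle, as shown by the elementary pairs $(c, c)$, $(b, b^2)$,
  $(\varepsilon, c)$, $(b, b^2)$.
\end{example}

\begin{example}\label{ex:two}
  Let $k = 2$, $l = 3$, $s = cb^6$, and $D = cb^9 s^3 cb^9$. With $y = b^3 c b^3$, we have
  \begin{align*}
    s^4 &= c \cdot b^6 \cdot s^2 \cdot c \cdot b^6 \;\to\; c \cdot b^9 \cdot s^3 \cdot c \cdot b^9 = D, \\
    D   &= c \cdot b^4 \cdot b^2 \cdot y^4 \cdot b^2 \cdot b^4
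           \;\to\; c \cdot b^6 \cdot c \cdot b^3 \cdot y^6 \cdot b^3 \cdot c \cdot b^6 = s^9.
  \end{align*}
  The second step uses two insertions, so $s$ is a $2$-cycle.
\end{example}

\section{Construction of Solutions}\label{sec:construction}
Theorem~\ref{thm:main} follows from three propositions. The first one provides a cycle, the second one reduces its
number of steps, and the third one turns a $1$-cycle into a solution.

\begin{proposition}\label{prp:existence}
  There exists a $T$-cycle for some power $T$ of $2$.
\end{proposition}

\begin{proposition}\label{prp:halving}
  Let $t \geq 1$. If there exists a $2t$-cycle, then there exists a $t$-cycle.
\end{proposition}

\begin{proposition}\label{prp:markers}
  If there exists a $1$-cycle, then there exists a nonperiodic tuple of words in $\{a, b\}^+$ satisfying
  \eqref{eq:main} for $i = k$ and $i = l$.
\end{proposition}

Before proving the propositions, we derive the results that depend on them.

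\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take a $T$-cycle given by Proposition~\ref{prp:existence}. Applying Proposition~\ref{prp:halving} $\log_2 T$ times
  gives a $1$-cycle, and Proposition~\ref{prp:markers} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
  The condition $\abs{E} \leq 2$ is necessary by Theorem~\ref{thm:saarela}. For $E = \emptyset$, take the tuple
  $(a, b)$. For $E = \{k\}$, take $x_0 = a^k b^k$ followed by $2k$ alternating letters. Then \eqref{eq:main} reads
  $(a^k b^k)^i = (a^i b^i)^k$, which holds for a positive $i$ only when $i = k$. For $E = \{k, l\}$, take the tuple of
  Theorem~\ref{thm:main}. It has no third positive exponent by Theorem~\ref{thm:saarela}.
\end{proof}

We now construct the first cycle. It has the form $s = cb^p$, so we need to turn evenly spaced markers into more markers
with the same spacing. If all markers are simply copied, then they drift away from the multiples of $p$, and a marker can
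never be deleted. We therefore work in two stages. The first stage expands every marker into a group of markers followed
by a long gap. The second stage treats each group as a power of a conjugate of $s$. The choice of the conjugate
determines where the group lands, and we choose it so that the group lands on multiples of $p$. The gaps are then filled
by insertions.

\begin{proof}[Proof of Proposition~\ref{prp:existence}]
  For positive integers $t_1$ and $t_2$, write $K_1 = k^{t_1}$, $L_1 = l^{t_1}$, $\rho_1 = L_1/K_1$, and similarly
  $K_2 = k^{t_2}$, $L_2 = l^{t_2}$, $\rho_2 = L_2/K_2$. Since $l > k$, we can choose first $t_2$ and then $t_1$ so that
  \begin{equation}\label{eq:choice}
    \rho_2 \geq 2, \qquad \rho_1 \geq K_2 + 1, \qquad \text{and $T = t_1 + t_2$ is a power of $2$.}
  \end{equation}
  Let
  \begin{equation*}
    p = K_1 L_1 L_2 (L_2 - K_2), \qquad h = (\rho_1 - K_2) p, \qquad N = K_1 K_2, \qquad s = cb^p.
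  \end{equation*}
  Both $p$ and $h$ are integers divisible by $L_1$, and $h \geq p$. We show that $s$ is a $T$-cycle, that is,
  $s^N \Rightarrow^T s^{L_1 L_2}$.

  \emph{First stage.} The word $v = b^p s^{K_2 - 1} b^h$ contains $K_2 p + h = \rho_1 p$ letters $b$, and they occur in
  blocks whose lengths are divisible by $L_1$. Hence $b^p \to^{t_1} v$ by Lemma~\ref{lem:rules}(iv). Copying the first
  letter of $s$, we get $s \to^{t_1} cv = s^{K_2} b^h$, and therefore
  \begin{equation}\label{eq:first}
    s^N \to^{t_1} (s^{K_2} b^h)^N.
  \end{equation}

  \emph{Second stage.} For $0 \leq j \leq N$, let
  \begin{equation*}
    f_j = \floor{j \rho_1 \rho_2} \qquad \text{and} \qquad
    \theta_j = (j \rho_1 \rho_2 - f_j) \cdot \frac{p}{\rho_2 - 1}.
  \end{equation*}
  The first factor of $\theta_j$ is an integer multiple of $1/N$, and the second factor equals $N L_1 L_2$. Thus
  $\theta_j$ is an integer divisible by $L_2$. Since $\rho_2 \geq 2$, we have $0 \leq \theta_j < p$. Moreover,
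  $\theta_0 = \theta_N = 0$, $f_0 = 0$, and $f_N = L_1 L_2$. For $0 \leq j < N$, the definition of $\theta_j$ gives
  \begin{equation}\label{eq:theta}
    (f_{j+1} - f_j) p = \rho_1 \rho_2 p + (\rho_2 - 1)(\theta_j - \theta_{j+1}).
  \end{equation}
  Set $g_j = h + \theta_j - \theta_{j+1}$ and $m_j = f_{j+1} - f_j - L_2$. We have $g_j > 0$ because $h \geq p$. We also
  have $m_j > 0$, because by \eqref{eq:choice}
  \begin{equation*}
    f_{j+1} - f_j \geq \floor{\rho_1 \rho_2} \geq \floor{(K_2 + 1) \rho_2} \geq L_2 + 2.
  \end{equation*}
  Consequently
  \begin{align*}
    y_j &= b^{\theta_j} s b^{-\theta_j} = b^{\theta_j} c b^{p - \theta_j} \qquad \text{and} \\
    v_j &= b^{\theta_j} s^{m_j} b^{-\theta_{j+1}} = b^{\theta_j} s^{m_j - 1} c b^{p - \theta_{j+1}}
  \end{align*}
  are words over $\{b, c\}$. By \eqref{eq:theta},
  \begin{equation*}
    \abs{v_j}_b = m_j p + \theta_j - \theta_{j+1}
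                = \rho_1 \rho_2 p - L_2 p + \rho_2 (\theta_j - \theta_{j+1})
                = \rho_2 g_j.
  \end{equation*}
  The word $v_j$ contains $c$, and the lengths of its maximal blocks of letters $b$ are divisible by $L_2$. Hence
  $b^{g_j} \Rightarrow^{t_2} v_j$ by Lemma~\ref{lem:rules}(iv). By parts (i) and (ii) of the same lemma,
  \begin{equation*}
    b^{\theta_j} s^{K_2} b^h b^{-\theta_{j+1}} = y_j^{K_2} b^{g_j}
    \;\Rightarrow^{t_2}\;
    y_j^{L_2} v_j = b^{\theta_j} s^{f_{j+1} - f_j} b^{-\theta_{j+1}}.
  \end{equation*}
  We concatenate these relations for $j = 0, \ldots, N - 1$. The factors $b^{\pm \theta_j}$ cancel, and we obtain
  $(s^{K_2} b^h)^N \Rightarrow^{t_2} s^{L_1 L_2}$. Together with \eqref{eq:first}, this proves the claim.
\end{proof}

The next proof is the core of the construction. Let $D$ be the word reached halfway through a cycle $s$. The first half
of the cycle creates $D$ from a power of $s$, and the second half turns $D$ back into a power of $s$. If a word consists
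of one factor $D$ and many factors $s$, then the two halves can be run at the same time in different places.

\begin{proof}[Proof of Proposition~\ref{prp:halving}]
  Let $s$ be a $2t$-cycle, $K = k^t$, and $L = l^t$. There is a word $D$ such that
  \begin{equation}\label{eq:halves}
    s^{K^2} \to^t D \qquad \text{and} \qquad D \to^t s^{L^2},
  \end{equation}
  and at least one of these relations is strict. Let
  \begin{equation*}
    \alpha = K L^2, \qquad M = 2(L - K) \alpha, \qquad w = s^\alpha D s^{M - \alpha - KL}.
  \end{equation*}
  The last exponent is nonnegative since $M \geq 2\alpha$ and $\alpha \geq KL$. Clearly $\abs{w}_b > 0$. We show that
  $w^K \Rightarrow^t w^L$.

  View $w$ as a sequence of blocks $s$ and $D$. Give a block $s$ the width $1$ and the block $D$ the width $KL$, so that
  $w$ has width $M$. Lay out the blocks of $w^K$ on the interval $[0, KM]$ and those of $w^L$ on the interval $[0, LM]$.
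  The blocks $D$ then occupy the dilated intervals $K \cdot I_\mu$ in $w^K$ and $L \cdot J_\nu$ in $w^L$, where
  \begin{align*}
    I_\mu &= \left[ \frac{\alpha + \mu M}{K}, \, \frac{\alpha + \mu M}{K} + L \right] \qquad (0 \leq \mu < K), \\
    J_\nu &= \left[ \frac{\alpha + \nu M}{L}, \, \frac{\alpha + \nu M}{L} + K \right] \qquad (0 \leq \nu < L).
  \end{align*}
  These are subintervals of $[0, M]$. Their endpoints are integers because $KL$ divides $\alpha$ and $M$.

  We claim that these intervals have pairwise disjoint interiors. For two intervals $I_\mu$, or two intervals $J_\nu$,
  this holds because different blocks do not overlap. The difference of the left endpoints of $I_\mu$ and $J_\nu$ is
  \begin{equation*}
    \frac{(L - K)\alpha + (\mu L - \nu K) M}{KL} = L (L - K) \bigl( 1 + 2(\mu L - \nu K) \bigr).
  \end{equation*}
  The last factor is odd, so this number has absolute value at least $L$. Both intervals have length at most $L$, and the
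  claim follows.

  Cut $[0, M]$ at the endpoints of all the intervals $I_\mu$ and $J_\nu$. For every cut point $\tau$, cut $w^K$ at
  $K\tau$ and $w^L$ at $L\tau$. By the claim, no block is split. Each piece of $[0, M]$ thus determines a factor of $w^K$
  and a factor of $w^L$, and this pair of factors is
  \begin{itemize}
    \item $(D, s^{L^2})$ if the piece is one of the intervals $I_\mu$;
    \item $(s^{K^2}, D)$ if the piece is one of the intervals $J_\nu$;
    \item $(s^{Kg}, s^{Lg})$ for any other piece, where $g$ is the length of the piece.
  \end{itemize}
  Every such pair is in the relation $\to^t$ by \eqref{eq:halves} and Lemma~\ref{lem:rules}(ii). Both of the first two
  kinds occur, so at least one of the relations is strict. Hence $w^K \Rightarrow^t w^L$ by Lemma~\ref{lem:rules}(i).
\end{proof}

\begin{example}
  For the $2$-cycle of Example~\ref{ex:two}, the proof gives $w = s^{18} D s^{12}$. The factorizations of $w^2$ and $w^3$
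  are as follows, and every column is a step.
  \begin{equation*}
    \begin{array}{c|cccccccccc}
      w^2 & s^{12} & s^4 & s^2 & D   & s^{12} & s^4 & s^{14} & D   & s^4 & s^8    \\ \hline
      w^3 & s^{18} & D   & s^3 & s^9 & s^{18} & D   & s^{21} & s^9 & D   & s^{12}
    \end{array}
  \end{equation*}
\end{example}

It remains to get rid of copies and insertions. We replace the marker by a power of a new letter $a$. A copy or an
insertion then differs from a loop by a power of $a$, possibly a negative one. The exponents of these powers have sum
zero, and their prefix sums tell us how to conjugate the loops.

\begin{proof}[Proof of Proposition~\ref{prp:markers}]
  Let $w$ be a $1$-cycle. Write $w^k = u_1 \dotsm u_r$ and $w^l = v_1 \dotsm v_r$, where the pairs $(u_j, v_j)$ are
  elementary and at least one of them is the insertion. Assign to the $j$th pair the integer
  \begin{equation*}
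    z_j =
    \begin{cases}
      0     & \text{if it is a loop}, \\
      l - k & \text{if it is the copy}, \\
      -k    & \text{if it is the insertion}.
    \end{cases}
  \end{equation*}
  Let $Z_j = z_1 + \dotsb + z_j$ and $e = \max_j \abs{Z_j}$. Define a morphism $\varphi \colon \{b, c\}^* \to \{a, b\}^*$
  by
  \begin{equation*}
    \varphi(b) = a^e b a^e, \qquad \varphi(c) = a^{l - k}.
  \end{equation*}
  Let $y_j = \varphi(x)$ if the $j$th pair is the loop $(x^k, x^l)$, let $y_j = \varepsilon$ if it is the copy, and let
  $y_j = a$ if it is the insertion. In all three cases, $\varphi(u_j) = a^{z_j} y_j^k$ and
  $\varphi(v_j) = a^{z_j} y_j^l$ in the free group. Setting $x_0 = \varphi(w)$, we get
  \begin{equation}\label{eq:group}
    x_0^i = a^{z_1} y_1^i \dotsm a^{z_r} y_r^i \qquad \text{for $i \in \{k, l\}$}.
  \end{equation}
  Comparing the exponent sums of $a$ shows that $Z_r = i \bigl( \abs{x_0}_a - \abs{y_1 \dotsm y_r}_a \bigr)$. This holds
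  for two different values of $i$, so $Z_r = 0$.

  Let $x_j = a^{Z_j} y_j a^{-Z_j}$ for $1 \leq j \leq r$. If $b$ does not occur in $y_j$, then $x_j = y_j$. Otherwise
  $y_j$ begins and ends with $a^e$, and $e \geq \abs{Z_j}$. In both cases, $x_j$ belongs to $\{a, b\}^*$. By
  \eqref{eq:group}, we have for $i \in \{k, l\}$ that
  \begin{equation*}
    x_1^i \dotsm x_r^i = a^{Z_1} y_1^i a^{Z_2 - Z_1} y_2^i \dotsm a^{Z_r - Z_{r-1}} y_r^i a^{-Z_r} = x_0^i.
  \end{equation*}
  The insertion gives an index $j$ with $x_j = a$, whereas $b$ occurs in $x_0$. Hence the tuple is nonperiodic. Deleting
  the empty words $x_j$ finishes the proof.
\end{proof}

\begin{example}
  For the $1$-cycle of Example~\ref{ex:one}, we have $(Z_1, Z_2, Z_3, Z_4) = (1, 1, 0, 0)$ and $e = 1$. The resulting
  solution is $(aabaaba)^i = (aab)^i a^i (aba)^i$ for $i = 1, 2$.
\end{example}

\section{Size of Solutions}\label{sec:size}
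Let $n(k, l)$ be the least $n$ for which the conclusion of Theorem~\ref{thm:main} holds. This number cannot be bounded
independently of the exponents. Indeed, K. I. Appel and F. M. Djorup \cite{AD68} proved that the single equation
\eqref{eq:main} has only periodic solutions if $i \geq n$, so $n(k, l) > l$. Our construction gives the following upper
bound.

\begin{proposition}\label{prp:size}
  Let $\lambda = \ceil{k/(l - k)}$, and let $T$ be the least power of $2$ such that
  $T \geq \lambda (\lambda \ceil{\log_2 k} + 2)$. Then $n(k, l) \leq l^{7T}$.
\end{proposition}
\begin{proof}
  Bernoulli's inequality gives $(l/k)^\lambda \geq 2$. Take $t_2 = \lambda$ and $t_1 = T - \lambda$ in the proof of
  Proposition~\ref{prp:existence}. Then $\rho_2 \geq 2$ and
  $\rho_1 \geq 2^{\lambda \ceil{\log_2 k} + 1} \geq 2K_2$, so \eqref{eq:choice} holds. The resulting $T$-cycle contains
  $p \leq l^{2T}$ letters $b$.

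  In the proof of Proposition~\ref{prp:halving}, we have $\abs{D}_b = KL \abs{s}_b$ by Lemma~\ref{lem:rules}(iii), so
  $\abs{w}_b = M \abs{s}_b \leq 2 l^{4t} \abs{s}_b$. We use this for $t = T/2, T/4, \ldots, 1$. The final $1$-cycle thus
  contains fewer than $T l^{6T}$ letters $b$, and so does the word $x_0$ obtained from it.

  At most $\abs{x_0}_b$ of the words $x_1$, $x_2$, $\ldots$ contain $b$, and the others are powers of $a$. Adjacent
  powers of $a$ can be merged into one word without affecting \eqref{eq:main} or nonperiodicity. After this,
  $n \leq 2\abs{x_0}_b + 1 \leq 2T l^{6T} \leq l^{7T}$.
\end{proof}

For consecutive exponents, Proposition~\ref{prp:size} gives $n(k, k + 1) \leq \exp(O(k^2 \log^2 k))$. If the ratio $l/k$
is fixed, then it gives $n(k, l) \leq \exp(O(\log^2 l))$.

\section{Application to Equations with Loops}\label{sec:loops}
In this section, we prove Theorem~\ref{thm:loops}. The idea is to move a product $x_1^i \dotsm x_n^i$ inside a power of
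$x_0$ by a distance that depends on $i$. For two exponents, the move cannot be seen because the product is itself a power
of $x_0$. For a third exponent, the distance is zero.

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
  Let $x_0$, $\ldots$, $x_n$ be the words given by Theorem~\ref{thm:main} for the exponents $k_1$ and $k_2$. Consider the
  equation
  \begin{equation}\label{eq:three}
    x_0^i \cdot x_1^i \dotsm x_n^i \cdot x_0^{k_3} = x_0^{k_3} \cdot x_1^i \dotsm x_n^i \cdot x_0^i.
  \end{equation}
  It is of the form \eqref{eq:loops}, with $n + 1$ loops and one nonempty constant factor $x_0^{k_3}$ on each side. If
  $i \in \{0, k_1, k_2\}$, then both sides equal $x_0^{2i + k_3}$. If $i = k_3$, then the two sides are the same product.

  Suppose conversely that \eqref{eq:three} holds for some $i \notin \{0, k_3\}$. Let $f = x_1^i \dotsm x_n^i$ and
  $d = \abs{i - k_3} > 0$. Canceling $x_0^{\min(i, k_3)}$ from both ends gives $x_0^d f = f x_0^d$. Thus $f$ is a power of
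  the primitive root of $x_0$. Since \eqref{eq:main} holds for the exponent $k_1$, we have
  $\abs{x_0} = \abs{x_1 \dotsm x_n}$, so $\abs{f} = \abs{x_0^i}$. Therefore $f = x_0^i$. The tuple $(x_0, \ldots, x_n)$ is
  nonperiodic, so Theorem~\ref{thm:saarela} implies that $i \in \{k_1, k_2\}$.
\end{proof}

The proof needs Theorem~\ref{thm:main} for only one pair among the three exponents. For triples that contain $1$, or both
$2$ and $3$, the examples of Holub \cite{Hol99,Hol01} could be used instead.

Let us now regard the words in \eqref{eq:loops} as unknowns. The equations for $i = 0, 1, 2, \ldots$ then form the system
studied in \cite{HK07}. Two systems are \emph{equivalent} if they have the same solutions.

\begin{corollary}\label{cor:consecutive}
  Let $E$ be a set of nonnegative integers with at most three positive elements. If $m$ and $n$ are large enough, then
  the system of all equations \eqref{eq:loops} is not equivalent to its subsystem given by $i \in E$. In particular, this
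  is true for $E = \{0, 1, 2, 3\}$ and for $E = \{k, k + 1, k + 2\}$ with any $k \geq 0$.
\end{corollary}
\begin{proof}
  Choose distinct positive integers $k_1$, $k_2$, $k_3$ such that $E \subseteq \{0, k_1, k_2, k_3\}$.
  Theorem~\ref{thm:loops} gives a solution of the subsystem that does not solve the whole system. Larger values of $m$
  and $n$ are obtained by adding empty words.
\end{proof}

Thus the restrictions in the three-exponent theorems of \cite{HK07,Saa19} cannot be dropped, however large the exponents
are.

\section{Remarks on the Bounds}\label{sec:remarks}
The bounds of Section~\ref{sec:size} are far apart. We have not tried to optimize the construction, and for the pair
$\{2, 3\}$ it uses more words than the seven of \cite{Hol99}.

\begin{question}
  Is $n(k, k + 1)$ bounded by a polynomial in $k$?
\end{question}

Theorem~\ref{thm:loops} shows that at least four positive exponents are needed for testing an equation with loops. The
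equation \eqref{eq:three} cannot give a larger lower bound: by Theorem~\ref{thm:saarela}, the product in the middle is a
power of $x_0$ for at most two positive exponents. We do not know whether the bound is exact.

\begin{question}
  If \eqref{eq:loops} holds for four positive exponents, does it hold for all exponents?
\end{question}

\end{document}
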